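\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Hadwiger's conjecture holds for total graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total graph $T(G)$ of a graph $G$ is the graph whose proper colourings are the total colourings of $G$. Basavaraju, Chandran, Francis and Naskar asked whether total graphs satisfy Hadwiger's conjecture, and proved this for graphs $G$ of sufficiently large connectivity. We show that the answer is yes for every simple graph $G$, that is, $T(G)$ contains a complete minor on $\chi(T(G))$ vertices. The main step is the following result on edge-colouring. If $G$ is $4$-edge-connected, has maximum degree $\Delta\ge 8$ and is not $\Delta$-edge-colourable, then $T(G)$ contains $K_{\Delta+4}$ as a minor.
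\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, unless we call them multigraphs. The \emph{total graph} $T(G)$ of a graph $G$ has vertex set $V(G)\cup E(G)$, two of these elements being adjacent when they are adjacent or incident in $G$. A \emph{total colouring} of $G$ is a proper colouring of $T(G)$, and $\chi''(G):=\chi(T(G))$. We write $\chi'(G)$ for the chromatic index of $G$, $\Delta(G)$ for its maximum degree, and $h(G)$ for the largest $t$ such that $K_t$ is a minor of $G$.

In 1943 Hadwiger~\cite{H43} conjectured that $\chi(G)\le h(G)$ for every graph $G$. This holds when $\chi(G)\le 6$~\cite{RST93}, but counterexamples were recently given in~\cite{O26}; see~\cite{W26} for an account of the general bounds now known. It remains to understand which classes of graphs satisfy the inequality. Two of the main positive results are those of Reed and Seymour~\cite{RS04} for line graphs, and of Chudnovsky and Fradkin~\cite{CF08} for quasi-line graphs.

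Total graphs are close relatives of line graphs, but they need not be quasi-line. Indeed, every graph is an induced subgraph of its total graph. Our subject is the following problem.

\begin{problem}[Basavaraju, Chandran, Francis and Naskar~\cite{BCFN}]\label{problem}
Is $\chi(T(G))\le h(T(G))$ for every graph $G$?
\end{problem}

This was posed as a weakening of the Total Colouring Conjecture of Behzad~\cite{B65} and Vizing~\cite{V68}, which asserts that $\chi''(G)\le\Delta(G)+2$. Using the bound $\chi''(G)\le \Delta(G)+O(1)$ of Molloy and Reed~\cite{MR98}, Basavaraju et al.\ gave a positive answer for graphs $G$ of sufficiently large connectivity. They also showed that a positive answer in general would follow from the conjectural bound $\chi''(G)\le\Delta(G)+3$. They noted that their construction does not seem to extend to graphs needing $\Delta(G)+4$ colours, and asked whether any weaker bound would suffice. We solve Problem~\ref{problem} unconditionally.

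\begin{theorem}\label{main}
Every graph $G$ satisfies $\chi(T(G))\le h(T(G))$.
\end{theorem}

The source of the larger minors we need is the following theorem.

\begin{theorem}\label{classtwo}
Let $G$ be a $4$-edge-connected graph with maximum degree $\Delta\ge 8$. If $\chi'(G)=\Delta+1$, then $T(G)$ contains $K_{\Delta+4}$ as a minor.
\end{theorem}

As in the work of Reed and Seymour~\cite{RS04}, the proof combines Vizing's theory of edge-colouring with edge-disjoint paths, which serve as branch sets. We gain further branch sets either from paths between three terminals, or from two edge-disjoint trees.

To pass from total colourings to edge-colourings we use the next bound. It is a tool here, and we claim no priority for it, but we prove it in full. The general scheme is to colour vertices and edges from one palette and spend new colours on the edges left over. This scheme was used by Hind~\cite{H90} and by Molloy and Reed~\cite{MR98}.

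\begin{proposition}\label{plusthree}
Every graph $G$ satisfies $\chi''(G)\le\max\{\chi(G),\chi'(G)\}+3$.
\end{proposition}

We prove Proposition~\ref{plusthree} in Section~\ref{seccolour}. In Section~\ref{seccuts} we study graphs which are critical for total colouring. Section~\ref{secthree} deals with graphs having three well-connected vertices. We use it in Section~\ref{secclasstwo} to prove Theorem~\ref{classtwo}, and we deduce Theorem~\ref{main} in Section~\ref{secmain}.

\section{Proof of Proposition~\ref{plusthree}}\label{seccolour}

We build the colour classes one at a time, keeping control of the edges left over. For $C\subseteq V(G)$, we say $F\subseteq E(G)$ is \emph{$C$-light} if:
\begin{enumerate}[(I)]
\item Every vertex of $C$ is incident with at most three edges of $F$, and every other vertex with at most two.
\item Each edge of $F$ can be assigned one of its ends, called its \emph{owner}, so that all owners lie in $C$ and no vertex owns two edges.
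\end{enumerate}

\begin{lemma}\label{exchange}
Let $F$ be $C$-light, let $M$ be a matching disjoint from $F$, and let $X$ be an independent set disjoint from $C$. Then there is a matching $M'\subseteq F\cup M$, covering no vertex of $X$, such that $(F\cup M)\setminus M'$ is $(C\cup X)$-light.
\end{lemma}

\begin{proof}
Fix owners for $F$ as in (II), and call $w$ a \emph{child} of $u$ if $uw\in F$ and $w$ owns $uw$. This relation always refers to the initial assignment. Every child lies in $C$ and is a child of only one vertex. A vertex is \emph{full} if it is not in $X$ and has at least two children.

We maintain a matching $M'$, together with owners for the edges of $(F\cup M)\setminus M'$. At the start, $M'$ consists of the edges of $M$ with no end in $X$, and every other edge of $M$ is owned by its end in $X$. As long as some full vertex $u$ is not covered by $M'$, we perform the following \emph{step at $u$}. Select a child $w$ of $u$ which has not been selected before. If $w$ is covered by an edge $e\in M'$, remove $e$ from $M'$ and make $w$ its owner. Then add $uw$ to $M'$, so that $uw$ no longer has an owner.

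Until $w$ is selected it owns $uw$, and $uw\notin M'$. So after each step $M'$ is a matching covering no vertex of $X$, and $(F\cup M)\setminus M'$ satisfies (II) for $C\cup X$.

To see that a suitable child always exists, we show that at most two steps are needed at any vertex $u$. An edge leaves $M'$ only when one of its ends is selected, and no vertex is selected twice. Hence the edge added in the first step at $u$ can leave $M'$ only through the selection of $u$. If there is a second step at $u$, then both ends of the edge it adds have been selected, and this edge covers $u$ from then on. Thus the process ends with every full vertex covered.

It remains to check (I) for $F':=(F\cup M)\setminus M'$. Passing from $F$ to $F'$ raises the degree of each vertex by at most one, and does not raise that of a vertex covered by $M'$. This deals with full vertices. A vertex of $X$ has degree at most two in $F$, and so at most three in $F'$. Any other vertex has at most one child, so its degree in $F$ is at most two if it lies in $C$, and at most one otherwise. Hence (I) holds.
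\end{proof}

\begin{proof}[Proof of Proposition~\ref{plusthree}]
Set $k:=\max\{\chi(G),\chi'(G)\}$. Partition $V(G)$ into independent sets $X_1,\dots,X_k$ and $E(G)$ into matchings $M_1,\dots,M_k$, allowing empty parts. Set $F_0:=\varnothing$. For $i=1,\dots,k$ in turn, Lemma~\ref{exchange} splits $F_{i-1}\cup M_i$ into a matching $M_i'$ covering no vertex of $X_i$, and an $(X_1\cup\dots\cup X_i)$-light set $F_i$. Give colour $i$ to $X_i\cup M_i'$.

Only the edges of $F_k$ are uncoloured. They form a graph of maximum degree at most three in which, by (II), every component has at most one cycle. Three new colours suffice for these edges. In each component we colour the cycle, if there is one, and then proceed outwards greedily.
\end{proof}

For small degrees and for complete graphs we use classical results.

\begin{theorem}\label{small}
Let $G$ be a graph with maximum degree $\Delta$.
\begin{enumerate}[(a)]
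\item If $\Delta\le 5$, then $\chi''(G)\le\Delta+2$ {\upshape\cite{R71,K77a,K96}}.
\item If $\Delta\in\{6,7\}$, then $\chi''(G)\le\lfloor 3\Delta/2\rfloor=\Delta+3$ {\upshape\cite{K77b}}.
\item If $G$ is complete, then $\chi''(G)\le\Delta+2$ {\upshape\cite{BCC67}}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{plusfour}
Let $G$ be a connected graph with maximum degree $\Delta$. If $\chi''(G)\ge\Delta+4$, then $\chi''(G)=\Delta+4$, $\Delta\ge 8$ and $\chi'(G)=\Delta+1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{small}, $\Delta\ge8$ and $G$ is not complete, so $\chi(G)\le\Delta$ by Brooks' theorem~\cite{B41}. Vizing's theorem~\cite{V64} gives $\chi'(G)\le\Delta+1$. Both equalities now follow from Proposition~\ref{plusthree}.
\end{proof}

\section{Excluding small cuts}\label{seccuts}

All our minors are obtained in the same way. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. A \emph{bundle} in $G$ is a family of pairwise edge-disjoint connected subgraphs, each with at least one edge, such that any two have a common vertex.

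\begin{lemma}\label{bundle}
Let $G$ be a connected graph with a bundle of size $m$. Then $h(T(G))\ge m+1$. Suppose further that $Q,W\subseteq V(G)$ are disjoint connected sets joined by an edge, and that every member of the bundle meets both $Q$ and $W$. Then $h(T(G))\ge m+2$.
\end{lemma}

\begin{proof}
The edge sets of the members are disjoint, and connected in $T(G)$. Any two of them are adjacent in $T(G)$, since both contain an edge at a common vertex. Moreover, the edge set of a member is adjacent in $T(G)$ to every subset of $V(G)$ which that member meets. So we can add $V(G)$ as a further branch set in the first case, and $Q$ and $W$ in the second.
\end{proof}

A graph $G$ is \emph{total-critical} if $\chi''(G')<\chi''(G)$ for every proper subgraph $G'$. Such a graph is connected. The next lemma is due to Basavaraju et al.; we include a short proof.

\begin{lemma}[\cite{BCFN}]\label{three}
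Let $G$ be total-critical with $\chi''(G)\le\Delta(G)+3$. Then $h(T(G))\ge\chi''(G)$.
\end{lemma}

\begin{proof}
Set $k:=\chi''(G)$ and let $v$ be a vertex of degree $\Delta:=\Delta(G)$. Since $v$ and its edges form a clique in $T(G)$, we may assume $k\ge\Delta+2$. Then $G$ has no cutvertex. For if $G$ were the union of two proper subgraphs meeting in a single vertex $z$, we could totally colour each with $k-1\ge\Delta+1$ colours. After permuting colours, the two colourings would agree on $z$ and give distinct colours to the edges at $z$. If $k=\Delta+2$, we now apply Lemma~\ref{bundle} to the edges at $v$, with $Q=\{v\}$ and $W=V(G)\setminus\{v\}$.

Suppose $k=\Delta+3$, so that $\Delta\ge6$ by Theorem~\ref{small}. We claim $G$ has minimum degree at least three. Otherwise, take an edge $xy$ with $d(x)\le2$, totally colour $G-xy$ with $\Delta+2$ colours, and uncolour $x$. At most $\Delta+1$ colours are forbidden for $xy$, and afterwards at most four for $x$. So the colouring extends to $G$, a contradiction.

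There is a neighbour $u$ of $v$ such that $G-\{u,v\}$ is connected. If $G-v$ has no cutvertex, any neighbour will do. Otherwise, since $G$ has no cutvertex, each end block of $G-v$ contains a neighbour of $v$ which is not a cutvertex of $G-v$. Let $w\ne v$ be a neighbour of $u$. As $d(u)\ge3$, the graph $G-v-uw$ is connected. This graph, the path $vuw$, and the $\Delta-1$ edges at $v$ other than $vu$ form a bundle of size $\Delta+1$. We finish by applying Lemma~\ref{bundle} with $Q=\{u,v\}$ and $W=V(G)\setminus Q$.
\end{proof}

\begin{lemma}\label{fourconnected}
Let $G$ be total-critical with $\chi''(G)=\Delta(G)+4$. Then $G$ is $4$-edge-connected.
\end{lemma}

\begin{proof}
Set $\Delta:=\Delta(G)$, so that $\Delta\ge8$ by Corollary~\ref{plusfour}. Suppose $V(G)$ has a partition into non-empty sets $X,Y$ joined only by the edges $x_1y_1,\dots,x_my_m$, where $1\le m\le3$, $x_i\in X$ and $y_i\in Y$. The ends of these edges need not be distinct. Take total colourings $\varphi$ of $G[X]$ and $\psi$ of $G[Y]$ with the same $\Delta+3$ colours. A colour is \emph{free} at a vertex if it appears neither on that vertex nor on its edges. At least three colours are free at each $x_i$ and each $y_i$.

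Choose distinct colours $\alpha_1,\dots,\alpha_m$, with $\alpha_j$ free at $x_j$. Since $\varphi(x_1)$ is not free at $x_1$, we can start with $\alpha_1\notin\{\varphi(x_1),\dots,\varphi(x_m)\}$. The sets $I_j:=\{i\mid\varphi(x_i)=\alpha_j\}$ are pairwise disjoint, $j\notin I_j$, and $I_1=\varnothing$. Listed in non-increasing order, their sizes are therefore at most $2$, $1$ and $0$. Proceeding in this order, we can choose distinct colours $\beta_1,\dots,\beta_m$ such that $\beta_j$ is free at $y_j$ and $\beta_j\ne\psi(y_i)$ for every $i\in I_j$.

Now permute the colours of $\psi$ so that each $\beta_j$ becomes $\alpha_j$, and every other colour among $\psi(y_1),\dots,\psi(y_m)$ becomes a colour different from all the $\alpha_j$ and all the $\varphi(x_i)$. This is possible as there are at least nine colours. By the choice of the $\beta_j$, the vertices $x_i$ and $y_i$ now have different colours for every $i$. Giving colour $\alpha_i$ to $x_iy_i$ yields a total colouring of $G$ with $\Delta+3$ colours, a contradiction.
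\end{proof}

\section{Three terminals}\label{secthree}

For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X):=|\delta(X)|$. We identify components with their vertex sets. For $Z\subseteq V(G)$, a \emph{$Z$-path} is a path joining two distinct vertices of $Z$ with no interior vertex in $Z$.

\begin{theorem}[Mader~\cite{M78}]\label{mader}
The maximum number of pairwise edge-disjoint $Z$-paths in $G$ equals the minimum of
$$\frac12\Big(\sum_{z\in Z}d(X_z)-q\Big)$$
over all families of pairwise disjoint sets $X_z\subseteq V(G)$ with $z\in X_z$ for each $z\in Z$. Here $q$ is the number of components $K$ of $G-\bigcup_{z\in Z}X_z$ for which $d(K)$ is odd.
\end{theorem}

We call the components counted by $q$ \emph{odd}.

\begin{lemma}\label{terminals}
Let $\Delta\ge8$ be an integer and $G$ a $4$-edge-connected graph. Suppose $G$ has three vertices, any two of which are joined by $\Delta$ edge-disjoint paths. Then $h(T(G))\ge\Delta+4$.
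\end{lemma}

\begin{proof}
Let $Z=\{z_1,z_2,z_3\}$ consist of these vertices, let $\mathcal P$ be a largest family of edge-disjoint $Z$-paths, and set $\nu:=|\mathcal P|$. Any two $Z$-paths have a common end, so $\mathcal P$ is a bundle. By Lemma~\ref{bundle} we may assume $\nu\le\Delta+2$.

Take sets $X_i\ni z_i$ attaining the minimum in Theorem~\ref{mader}, with $X:=X_1\cup X_2\cup X_3$ as large as possible. Set $\sigma:=d(X_1)+d(X_2)+d(X_3)$, so that $\sigma=2\nu+q$. We have $d(X_i)\ge\Delta$ for each $i$. Every odd component $K$ has $d(K)\ge5$, so $\rho:=\sigma-5q\ge0$. Therefore $10\nu=4\sigma+\rho\ge12\Delta>10(\Delta+1)$. It follows that
\begin{equation}\label{tight}
\nu=\Delta+2\qquad\mbox{and}\qquad 4(\sigma-3\Delta)+\rho=20-2\Delta\le4.
\end{equation}
In particular $\rho\le4$, and $q=(\sigma-\rho)/5\ge4$.

Each $X_i$ is connected. Indeed, \eqref{tight} gives $d(X_i)\le\Delta+1$, while the component of $G[X_i]$ containing $z_i$ contributes at least $\Delta$ to $d(X_i)$, and any other would contribute at least four. Also, every odd component $K$ has a neighbour in each $X_i$. Otherwise more than half of the edges of $\delta(K)$ go to a single $X_j$. Adding $K$ to $X_j$ then lowers $\sigma$ by at least one and $q$ by exactly one, contrary to the maximality of $X$.

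Next we describe the paths. There are $\sigma$ pairs $(e,i)$ with $e\in\delta(X_i)$, and each path of $\mathcal P$ accounts for at least two of them. If $K$ is an odd component, then each path uses an even number of edges of $\delta(K)$, so some edge $e_K\in\delta(K)$ is unused. As $\sigma=2\nu+q$, every path accounts for exactly two pairs, and $e_K$ is the only unused edge of $\delta(K)$. Hence a path of $\mathcal P$ from $z_i$ to $z_j$ consists of a path in $G[X_i]$, a \emph{middle part} from $X_i$ to $X_j$ with no interior vertex in $X$, and a path in $G[X_j]$. So every path meets at most one odd component, and every odd component is met by at least two paths.

Fix an odd component $K_0$, and call a path of $\mathcal P$ \emph{bad} if it meets no odd component other than $K_0$. Let $b_i$ be the number of bad paths not ending at $z_i$. Let $s_i$ be the number of odd components $K\ne K_0$ with $e_K\notin\delta(X_i)$. Since $\nu=2q+\rho/2$, we have
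$$b_1+b_2+b_3\le\nu-2(q-1)=2+\frac\rho2\le4\qquad\mbox{and}\qquad s_1+s_2+s_3=2(q-1)\ge6.$$
By symmetry we may assume that $b_1=0$ if $\rho=0$, and that $b_1\le s_1$ in any case.

Let $Q$ be the union of $X_1$ and all odd components other than $K_0$, and set $W:=X_2\cup X_3\cup K_0$. These are disjoint connected sets joined by an edge. Every path of $\mathcal P$ meets $W$. Every path also meets $Q$, except for the $b_1$ bad paths from $z_2$ to $z_3$. If $b_1=0$, Lemma~\ref{bundle} gives $h(T(G))\ge\nu+2=\Delta+4$.

So we may assume $\rho>0$. By \eqref{tight}, we then have $d(X_i)=\Delta$ for every $i$. Take $\Delta$ edge-disjoint paths from $z_i$ to another vertex of $Z$, and stop each as soon as it leaves $X_i$. This gives edge-disjoint paths $R_{i,e}$, one for each $e\in\delta(X_i)$, where $R_{i,e}$ starts at $z_i$, has last edge $e$, and has all its other edges in $G[X_i]$.

If $P\in\mathcal P$ goes from $z_i$ to $z_j$, and its middle part has first edge $e$ and last edge $f$, replace $P$ by the union of this middle part, $R_{i,e}$ and $R_{j,f}$. The new paths are edge-disjoint, and have the same ends and middle parts as before. Since $b_1\le s_1$, we can assign to each bad path from $z_2$ to $z_3$ its own odd component $K\ne K_0$ with $e_K\in\delta(X_j)$ for some $j\in\{2,3\}$. Add $R_{j,e_K}$ to that path. The resulting subgraph is connected and meets $K\subseteq Q$, and the added edges are used by no other member. We now have a bundle of size $\Delta+2$ whose members all meet both $Q$ and $W$, and Lemma~\ref{bundle} completes the proof.
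\end{proof}

\section{Proof of Theorem~\ref{classtwo}}\label{secclasstwo}

A graph $H$ of maximum degree $\Delta$ is \emph{$\Delta$-critical} if it is not $\Delta$-edge-colourable but all its proper subgraphs are. Such a graph is connected. Its vertices of degree $\Delta$ are called \emph{major}.

\begin{lemma}[Vizing~\cite{V65}]\label{val}
If $xy$ is an edge of a $\Delta$-critical graph, then $x$ has at least $\Delta-d(y)+1$ major neighbours other than $y$.
\end{lemma}

We will use the following two standard consequences.
\begin{enumerate}
\item[(V1)] Every vertex has at least two major neighbours.
\item[(V2)] Every edge $xy$ satisfies $d(x)+d(y)\ge\Delta+2$.
\end{enumerate}

Call a non-empty set of vertices of a loopless multigraph \emph{rich} if the subgraph it induces has two edge-disjoint spanning trees. A single vertex is rich. By the theorem of Nash-Williams~\cite{NW61} and Tutte~\cite{T61}, a set is rich if and only if every partition of it into $r$ non-empty parts has at least $2r-2$ edges between different parts.

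\begin{lemma}\label{trees}
A loopless multigraph with $p\ge2$ vertices and at least $2p-2$ edges has a rich set of size at least two.
\end{lemma}

\begin{proof}
Take a minimal set $U$ with $|U|\ge2$ spanning at least $2|U|-2$ edges. Every non-empty proper subset $U'$ spans at most $2|U'|-2$ edges, so $U$ satisfies the partition condition.
\end{proof}

\begin{lemma}\label{twomajor}
Let $H$ be a $\Delta$-critical graph with $\Delta\ge8$. Then either $H$ has three vertices, any two of which are joined by $\Delta$ edge-disjoint paths, or $h(T(H))\ge\Delta+4$.
\end{lemma}

\begin{proof}
All degrees and cuts in this proof are taken in $H$. Say two vertices are \emph{equivalent} if they are equal or joined by $\Delta$ edge-disjoint paths. By Menger's theorem this is an equivalence relation, and we may assume every class has at most two vertices. By (V1) there are at least three major vertices, so they do not all lie in one class.

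We first isolate one class. By the theorem of Gomory and Hu~\cite{GH61}, there is an edge-weighted tree on $V(H)$ with two properties. The partition defined by each tree edge $xy$ gives a minimum $x$--$y$ edge-cut of $H$, whose size is the weight of $xy$. Also, the maximum number of edge-disjoint paths in $H$ between two vertices is the least weight on the tree path between them. Thus the classes are the components left after deleting the tree edges of weight less than $\Delta$.

Contract each class in the tree, and root the resulting tree at a class containing a major vertex. Take a class containing a major vertex which is as far as possible from the root, and let $A$ be its set of major vertices. Let $S$ be the union of this class and all its descendants. Both sides of a minimum $x$--$y$ edge-cut in a connected graph are connected, so
\begin{equation}\label{side}
d(S)\le\Delta-1,\quad V(H)\setminus S\mbox{ is connected},\quad\mbox{and $A$ is the set of major vertices in }S.
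\end{equation}
From now on, let $S$ be a minimal set satisfying \eqref{side}. Then every vertex of $S\setminus A$ has more neighbours inside $S$ than outside, since otherwise we could remove it from $S$. For $y\in S$, let $b(y)$ be the number of neighbours of $y$ outside $S$. As $|A|\le2$, (V1) gives $b(y)\ge1$ for every $y\in A$.

Choose $v\in A$ with $b(v)$ minimum. If every neighbour $y\in S$ of $v$ had $b(y)\ge1$, we would have $d(S)\ge d(v)=\Delta$. So $v$ has a neighbour $x\in S\setminus A$ with $b(x)=0$. By (V1), $A$ has a second vertex $w$, and $v,w$ are the only major neighbours of $x$.

We have $b(v)\le(\Delta-1)/2$, and $v$ has at most $b(v)+1$ major neighbours. By Lemma~\ref{val}, every neighbour of $v$ has degree at least $\Delta-b(v)>4$. In particular, $x$ has at least three neighbours in $S\setminus A$. Since $x$ has only two major neighbours, Lemma~\ref{val} also shows that
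\begin{equation}\label{threebig}
S\mbox{ contains at least three vertices of degree }\Delta-1.
\end{equation}
Moreover,
\begin{equation}\label{mindeg}
\mbox{every vertex of $S$ has degree at least four.}
\end{equation}
For a vertex of $S$ of degree two or three would have two neighbours in $S$. By Lemma~\ref{val}, each of these would have at least $\Delta-2$ major neighbours, and hence at least $\Delta-4$ neighbours outside $S$. This would give $d(S)\ge2\Delta-8\ge\Delta$.

We claim that $w$ lies in a rich subset of $S\setminus\{v\}$ of size at least two. Partition $S\setminus\{v\}$ into rich sets $P_1,\dots,P_p$ with $p$ minimum, and suppose $\{w\}$ is one of them. Then $p\ge2$. At most $2p-3$ edges join different parts, as otherwise Lemma~\ref{trees}, applied after contracting the parts, would allow us to merge some of them. Since $d(S\setminus\{v\})=d(S)+\Delta-2b(v)\le2\Delta-3$, we obtain
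\begin{equation}\label{count}
\sum_{i=1}^p\big(d(P_i)-4\big)\le 2(2p-3)+(2\Delta-3)-4p=2\Delta-9.
\end{equation}
A part $P$ with at least two vertices contains an edge $yz$ and no major vertex. So (V1) and (V2) give
$$d(P)\ge\big(d(y)-|P|+1\big)+\big(d(z)-|P|+1\big)+2\big(|P|-2\big)\ge\Delta.$$
Together with \eqref{mindeg}, this shows that every term in the sum in \eqref{count} is non-negative. The part $\{w\}$ contributes $\Delta-4$. If some part has at least two vertices, it contributes at least $\Delta-4$ as well. If not, the vertices in \eqref{threebig} contribute at least $3(\Delta-5)\ge\Delta-4$. Either way the sum is at least $2\Delta-8$, and this contradiction proves the claim.

Let $B$ be a minimal rich set with $w\in B\subseteq S\setminus\{v\}$ and $|B|\ge2$. We now show that
\begin{equation}\label{bigcut}
d(B)\ge\Delta+2.
\end{equation}
For $y\in B\setminus\{w\}$, let $o(y)$ be the number of neighbours of $y$ outside $B$. Let $a(y)$ be $1$ if $y$ is adjacent to $w$, and $0$ otherwise. Then
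$$d(B)=\Delta+\sum_{y\in B\setminus\{w\}}\big(o(y)-a(y)\big).$$
The only major vertex in $B$ is $w$, so $o(y)\ge2-a(y)$ by (V1). Hence, if \eqref{bigcut} fails, every $y\in B\setminus\{w\}$ is adjacent to $w$, and all but at most one of these vertices have $o(y)=1$. As $H[B]$ has at least $2|B|-2$ edges, $H[B]-w$ has at least as many edges as vertices, and so contains an induced cycle $C$. A wheel has two edge-disjoint spanning trees, so $B=V(C)\cup\{w\}$ by minimality. But then two adjacent vertices of $C$ have degree four, contrary to (V2). This proves \eqref{bigcut}.

The set $Q:=V(H)\setminus B$ is connected. Indeed, $V(H)\setminus S$ is connected and contains a neighbour of $v$. Every remaining vertex of $Q$ has a major neighbour other than $w$, which is either $v$ or a vertex outside $S$.

Finally, take $\Delta$ edge-disjoint paths from $v$ to $w$, and stop each at its first vertex in $B$. These paths use no edge of $H[B]$ and exactly $\Delta$ edges of $\delta(B)$. By \eqref{bigcut} there are two further edges $f_1,f_2\in\delta(B)$. Let $T_1,T_2$ be edge-disjoint spanning trees of $H[B]$. The $\Delta$ paths, together with $T_1+f_1$ and $T_2+f_2$, form a bundle of size $\Delta+2$ whose members all meet both $Q$ and $B$. By Lemma~\ref{bundle}, we have $h(T(H))\ge\Delta+4$.
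\end{proof}

\begin{proof}[Proof of Theorem~\ref{classtwo}]
Let $H$ be a minimal subgraph of $G$ which is not $\Delta$-edge-colourable. By Vizing's theorem $H$ has maximum degree $\Delta$, so it is $\Delta$-critical. We apply Lemma~\ref{twomajor} to $H$. In the first outcome, the three vertices satisfy the hypothesis of Lemma~\ref{terminals} in $G$, which gives the required minor. In the second outcome we are also done, since $T(H)$ is a subgraph of $T(G)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

Every graph $G$ has a total-critical subgraph $G'$ with $\chi''(G')=\chi''(G)$, and $T(G')$ is a subgraph of $T(G)$. We may therefore assume that $G$ is total-critical, and we set $\Delta:=\Delta(G)$.

If $\chi''(G)\le\Delta+3$, the result is Lemma~\ref{three}. Otherwise, Corollary~\ref{plusfour} gives $\chi''(G)=\Delta+4$, $\Delta\ge8$ and $\chi'(G)=\Delta+1$. By Lemma~\ref{fourconnected}, $G$ is $4$-edge-connected. Theorem~\ref{classtwo} now yields $h(T(G))\ge\Delta+4=\chi(T(G))$. \qed

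\end{document}
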